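\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ed}{{\rm d}}
\newcommand{\dv}{{\rm d}_V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fii}{\mathfrak i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\M}[1]{M^{(#1)}}
\newcommand{\Ltop}{\mathcal L_{\rm top}}
\newcommand{\vol}{{\rm vol}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
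\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}
\title[Symmetries and conservation laws of gravity with matter]{Generalized symmetries and conservation laws of the Einstein--Yang--Mills--Higgs equations via characteristic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all generalized symmetries and all local conservation laws, of any differential order, of Einstein's equations coupled to gauge fields and scalar fields. The dimension $n\geq4$, the signature, the gauge algebra, the scalar target, the gauge couplings and the potential are arbitrary, and topological terms are allowed.

Modulo gauge transformations, every generalized symmetry combines a constant rescaling of the metric with an internal transformation of the matter fields. The conservation laws are exactly the Noether currents of the internal symmetries. This extends the theorem of Anderson and Torre on the four--dimensional vacuum equations to higher dimensions and to coupled systems.

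The proof studies the leading term of a generating function on the infinite prolongation. This term is homogeneous under the boosts that rescale a null covector, and parallel transport along light rays forces its weight to vanish.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Many field equations of geometry and physics come from a Lagrangian
\begin{equation}\label{eq:Lag}
\cL=\Big({\rm Scal}_g-\tfrac12G(\Psi_a,\Psi^a)-\tfrac14\kappa(F_{ab},F^{ab})-V(\phi)\Big)\vol_g+\Ltop
\end{equation}
on a manifold of dimension $n\geq4$. Here $g$ is a metric, $F$ is the curvature of a connection $A$, and $\Psi$ is the covariant differential of a scalar field $\phi$. The term $\Ltop$ does not involve the metric. Without $A$ and $\phi$ one obtains the equation for Einstein metrics. Other choices give the Einstein--Maxwell, Einstein--Klein--Gordon and Einstein--Yang--Mills--Higgs systems, and the bosonic sectors of many supergravity theories in four and five dimensions.

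It is an old question whether such equations have hidden symmetries or conserved currents depending on high derivatives of the fields. On Minkowski space Maxwell's equations have infinitely many \cite{AP}. Interactions are expected to destroy them. For scattering matrices this is the content of the theorem of Coleman and Mandula \cite{CM} and of Weinberg's soft graviton argument \cite{We}, but neither is a theorem about differential equations. Vinogradov \cite{Vi} conjectured that generic nonlinear equations in more than two variables have no higher symmetries. There are exceptions, even among Euler--Lagrange systems \cite{BKMV}.

For gravity the main result is due to Anderson and Torre \cite{TA,AT}. They proved that the only generalized symmetries of the vacuum equations in four dimensions are scalings and field--dependent diffeomorphisms. Torre \cite{T1} deduced that the theory has no local observables. The Yang--Mills equations on four--dimensional Minkowski space were treated by Torre \cite{T2} and Pohjanpelto \cite{Po}. These proofs use two--component spinors, which are special to four dimensions. For the vacuum equations in higher dimensions the point symmetries were found by Marchildon \cite{Ma}. The BRST methods of Barnich, Brandt and Henneaux \cite{BBH} determine the conserved forms of degree less than $n-1$, while the conserved currents enter their results as data to be supplied. We know of no classification at all orders for Einstein metrics with $n>4$, or for a coupled system such as Einstein--Maxwell with $n=4$.

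Our framework for conservation laws follows the work of Fox and Goertsches \cite{FG} on the equation $u_{z\bar z}=-f(u)$. Using the characteristic cohomology of Bryant and Griffiths \cite{BG}, they replace a conservation law by its generating function, which solves the linearized equation on the infinite prolongation. They grade generating functions by the rotation that rescales the characteristic covector $\ed z$, and show that each is determined by its leading term. For \eqref{eq:Lag} a similar role is played by a boost that rescales a null covector. Here the boost can be produced by parallel transport along a light ray, because the Christoffel symbols at a point are unconstrained. A leading term of positive weight must therefore vanish.

In this article we use this observation to classify the generalized symmetries and conservation laws of every system \eqref{eq:Lag}. Up to a gauge transformation, each symmetry is
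\[
\delta g=2cg,\qquad \delta A=mA,\qquad \delta\phi=v(\phi),
\]
where $c$ is a constant, $m$ is a derivation of the gauge algebra and $v$ is a Killing field of the target. The conservation laws correspond to the symmetries with $c=0$. The precise statement is Theorem \ref{thm:Main}. We assume neither covariance nor polynomiality, and we allow explicit dependence on the coordinates.

The article is arranged as follows. Section \ref{sec:Eq} describes the equations, their symbol and their prolongations. Section \ref{sec:CC} embeds the conservation laws in the symmetries, and Section \ref{sec:Classical} lists the classical ones. In Section \ref{sec:First} we derive a transport equation for the leading term of a generating function. In Section \ref{sec:Hom} we solve it by homogeneity and obtain a normal form. Section \ref{sec:Space} completes the classification, Section \ref{sec:Ex} applies it to some familiar systems, and Section \ref{sec:End} discusses its scope.

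\section{The field equations and their prolongations}\label{sec:Eq}
Fix $n\geq4$ and a signature. Let $\fg$ be a finite--dimensional real Lie algebra. Suppose that it acts on a pseudo--Riemannian manifold $(\Sigma,G)$ by Killing fields $t_\epsilon$, with $[t_\epsilon,t_{\epsilon'}]=-t_{[\epsilon,\epsilon']}$. Let $V$ be an invariant function on $\Sigma$, and let $\kappa$ be an equivariant map from $\Sigma$ to the nondegenerate symmetric forms on $\fg$. We allow $\fg=0$, and $\Sigma$ may be a point. Put
\[
F=\ed A+\tfrac12[A\wedge A],\qquad \Psi=\ed\phi+t_A .
\]
The term $\Ltop$ is an $n$--form built from $A$, $\ed A$ and $\ed\phi$ by wedge products, with coefficients depending on $\phi$. We require that infinitesimal gauge transformations change it by an exact form. Chern--Simons terms and axion couplings are examples. The Euler--Lagrange expressions of any form built in this way have order at most one.

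Everything below is smooth and local. We take $\Sigma$ open in a vector space $W$, so that $\Phi=(g,A,\phi)$ is a function of $x\in\R^n$ with values in
\[
\cF=S^2(\R^n)^*\oplus\big((\R^n)^*\otimes\fg\big)\oplus W .
\]
For $u=(h,a,f)\in\cF$ put
\[
\langle u,u\rangle=\tfrac12\big(h_{ab}h^{ab}-\tfrac12(\tr h)^2\big)+\kappa(a_b,a^b)+G(f,f).
\]
This form is nondegenerate. Define the $\cF$--valued expression $E$ by $\delta\cL=\langle E,\delta\Phi\rangle\vol$ modulo exact forms. Its components are $-2\Ric_{ab}$, $\nabla^aF_{ab}$ and $\nabla^a\nabla_a\phi$, plus tensors that depend only on $g,A,F,\phi,\ed\phi$. Here $\nabla$ is the Levi-Civita connection, acting on tensor indices only. The first component of $E=0$ reads
\begin{equation}\label{eq:Einstein}
2\Ric_{ab}=G(\Psi_a,\Psi_b)+\kappa(F_{ac},F_b{}^c)+\tfrac{2}{n-2}\Big(V-\tfrac14\kappa(F_{cd},F^{cd})\Big)g_{ab}.
\end{equation}

Let $L$ be the linearization of $E$. The gauge parameters take values in $\cG=\R^n\oplus\fg$, which carries the form $g\oplus\kappa$, and they act by
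\[
R(X,\epsilon)=\big(\Lie_Xg,\ \iota_XF+\ed\epsilon+[A,\epsilon],\ \Psi(X)-t_\epsilon\big).
\]
Gauge invariance gives the identity $R^*E=0$. Along solutions we have $L=L^*$, $LR=0$ and $R^*L=0$.

Replacing $\partial_a$ by $\xi_a$, the principal symbols of $R$, $-R^*$ and $L$ are
\begin{equation}\label{eq:Symbols}
\begin{split}
\rho(\xi)(X,\epsilon)&=(\xi_aX_b+X_a\xi_b,\ \xi\otimes\epsilon,\ 0),\\
\beta(\xi)(h,a,f)&=\big(\xi_ah^{ab}-\tfrac12(\tr h)\xi^b,\ \xi^ba_b\big),\\
\ell(\xi)&=\xi^2-\rho(\xi)\beta(\xi),
\end{split}
\end{equation}
where $\xi^2=g^{ab}\xi_a\xi_b$. We have $\beta\rho=\xi^2$, and $\beta$ is the transpose of $\rho$. For every complex $\xi\neq0$ the map $\rho(\xi)$ is injective, so $\beta(\xi)$ is surjective. We fix an orthonormal frame that depends smoothly on the matrix $g$. In this frame the symbols \eqref{eq:Symbols} have constant coefficients.

Let $C$ be the cone of nonzero complex null covectors. For $\xi\notin C\cup\{0\}$ the kernel of $\ell(\xi)$ is $\im\rho(\xi)$. For $\xi\in C$ we have $\im\ell(\xi)=\im\rho(\xi)$, and we put
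\[
N_\xi=\ker\ell(\xi)=\ker\beta(\xi),\qquad H_\xi=N_\xi/\im\rho(\xi).
\]
Restricting tensors to $\xi^\perp$ identifies this space of polarizations:
\begin{equation}\label{eq:H}
H_\xi=S^2_0(\xi^\perp/\xi)\oplus\big((\xi^\perp/\xi)\otimes\fg\big)\oplus W_\C .
\end{equation}
It is nonzero because $n\geq4$.

\begin{defn}
A {\bf plane wave} is a pair $(\xi,u)$ with $\xi\neq0$ and $\ell(\xi)u=0$.
\end{defn}

\begin{lem}\label{lem:Algebra}
In the following statements $f,s,\lambda,\mu$ denote homogeneous polynomials in $\xi$.
\begin{enumerate}
\item If $f$ is $\cF$--valued and $\ell f=0$, then $f=\rho\lambda$ for some $\lambda$.
\item If $f$ is $\cF^*$--valued and $f(\xi)u=0$ for all plane waves with $\xi$ outside some fixed hyperplane, then $f=\mu\ell$ for some $\mu$.
\item If $s$ is $\End\cF$--valued, $\ell s\rho=0$, and $s(\xi)N_\xi\subset\im\rho(\xi)$ for all $\xi\in C$, then $s=\rho\lambda+\mu\ell$ for some $\lambda,\mu$.
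\end{enumerate}
\end{lem}
\begin{proof}
The projective quadric $\mathbb PC$ is a smooth hypersurface of dimension at least two. Hence every homogeneous regular function on $C$ is the restriction of a polynomial, and $H^1(\mathbb PC,\mathcal O(j))=0$ for all $j$ \cite[Exercise III.5.5]{Ha}.

For (1) we have $\xi^2f=\rho\beta f$. Thus $\beta f$ vanishes on $C$, so $\beta f=\xi^2\lambda$ and $f=\rho\lambda$.

Next suppose that an $\cF^*$--valued $f$ annihilates every $N_\xi$. On $C$ we have $f=\mu'\beta$ for a unique regular $\mu'$, which extends to a polynomial. The difference $f-\mu'\beta$ is divisible by $\xi^2=\ell+\rho\beta$. After changing $\mu'$ we obtain
\begin{equation}\label{eq:Ann}
f=\mu'\beta+\mu\ell .
\end{equation}
In (2), continuity shows that $f$ annihilates every $N_\xi$ and that $f\rho=0$. Then \eqref{eq:Ann} gives $\xi^2\mu'=0$, so $f=\mu\ell$.

In (3), write $s|_{N_\xi}=\rho(\xi)\lambda(\xi)$. The components of $\lambda$ are sections of a twist $N^*(j)$ over $\mathbb PC$. By the exact sequence
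\[
0\to\cG^*\otimes\mathcal O(j-1)\to\cF^*\otimes\mathcal O(j)\to N^*(j)\to0
\]
they extend to polynomials. Now \eqref{eq:Ann} gives $s-\rho\lambda=\mu'\beta+\mu\ell$. The condition $\ell s\rho=0$ becomes $\ell\mu'=0$, and (1) finishes the proof.
\end{proof}

If $f$ or $s$ is real and depends smoothly on parameters, then $\lambda$ and $\mu$ can be chosen in the same way, by applying a fixed linear right inverse. Let $\cS=\bigoplus_r\cS_r$ be the graded module $\cF^*[\xi]/\cF^*[\xi]\ell$. By (2), its elements are determined by their values on plane waves.

Let $\M{r}$ be the space of $r$--jets of $\Phi$ at which $E$ and its derivatives of order at most $r-2$ vanish. In particular $\M{1}$ is the whole space of $1$--jets. The next result is the usual formal integrability of the field equations (compare \cite{Kr}).

\begin{prop}\label{prop:Prolong}
For $r\geq1$ the map $\M{r+1}\to\M{r}$ is an affine bundle modelled on $\cS_{r+1}^*$.
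\end{prop}
\begin{proof}
Represent a point of $\M{r}$ over $x=0$ by a field $\Phi$. Then $E(\Phi)=e+O(|x|^r)$, where $e$ is a homogeneous polynomial of degree $r-1$. The identity $R^*E=0$ gives $\beta(\partial)e=0$. Adding to $\Phi$ a homogeneous polynomial $f$ of degree $r+1$ changes $e$ by $\ell(\partial)f$. The transpose of Lemma \ref{lem:Algebra}(1) says that $\ker\beta(\partial)=\im\ell(\partial)$ on polynomials. So $e$ can be removed, and the admissible $f$ form an affine space over $\ker\ell(\partial)=\cS_{r+1}^*$.
\end{proof}

At each step the new equations are affine of constant rank. Consequently a function on jet space that vanishes on the inverse limit $\M{\infty}$ is locally a combination of total derivatives of $E$.

Fix any point of $\M{\infty}$. Let $\cA$ be the ring of germs at this point of smooth functions pulled back from some $\M{r}$. From now on all objects are germs, and an {\bf operator} is a matrix of polynomials in the total derivatives $D_a$ with coefficients in $\cA$. Write $\ed f=(D_af)\ed x^a+\dv f$ and $\theta=\dv\Phi$. The $D_a$ act on forms by Lie derivative and commute with $\dv$. The module $\cC$ of contact $1$--forms is spanned by the components of the $D^I\theta$. Let $\cC_r$ be the span of those with $|I|\leq r$; its elements have {\bf order} at most $r$. A function $f$ is defined on $\M{r}$ exactly when $\dv f\in\cC_r$.

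Proposition \ref{prop:Prolong} gives $\cC_r/\cC_{r-1}=\cA\otimes\cS_r$. The class of a form in this quotient is its {\bf symbol}, and $D_a$ multiplies symbols by $\xi_a$.

\begin{cor}\label{cor:Ops}
Let $T$ be an operator.
\begin{enumerate}
\item If $T$ has order at most $j$ and $T\theta=0$, then $T=\Delta L$ with $\Delta$ of order at most $j-2$.
\item If $LT=0$, then $T=R\Lambda$ for some operator $\Lambda$.
\item If $0\neq\chi\in\cG\otimes\cC$ has order exactly $j$, then $R\chi$ has order exactly $j+1$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) the principal symbol of $T$ is zero in $\cS$, so it has the form $\mu\ell$. In (2) it has the form $\rho\lambda$, by Lemma \ref{lem:Algebra}(1). In both cases subtract the corresponding operator and use induction on the order. For (3), evaluate symbols on plane waves and use the injectivity of $\rho(\xi)$.
\end{proof}

\section{Symmetries, conservation laws and the characteristic cohomology}\label{sec:CC}
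\begin{defn}
A {\bf generalized symmetry} is a solution $Q\in\cF\otimes\cA$ of $LQ=0$. It is a {\bf gauge symmetry} if $Q=R(X,\epsilon)$ with $(X,\epsilon)\in\cG\otimes\cA$. We write $\Sym$ for the space of generalized symmetries modulo gauge symmetries.
\end{defn}
A generalized symmetry defines a derivation $\delta_Q$ of $\cA$ that commutes with the $D_a$ and satisfies $\delta_Qx=0$ and $\delta_Q\Phi=Q$.

\begin{defn}
The space of {\bf conservation laws} is the characteristic cohomology group $\bar H^{n-1}$. This is the cohomology in degree $n-1$ of the forms on $\M{\infty}$ modulo the contact ideal.
\end{defn}
Represent a conservation law by a horizontal form $J$ and extend $J$ to jet space. Integrating by parts, we can change $J$ by terms that vanish on $\M{\infty}$ so that its horizontal differential is $\langle Q,E\rangle\vol$. The restriction of $Q$ to $\M{\infty}$ is a generalized symmetry, called the {\bf generating function}. The following form of Noether's theorem is known (compare \cite{BG,Ve,BBH}). We recall the argument because the system is not determined.

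\begin{prop}\label{prop:Noether}
Passing to the generating function defines an injective map $\bar H^{n-1}\to\Sym$.
\end{prop}
\begin{proof}
Filter the de Rham complex of $\M{\infty}$ by powers of the contact ideal. In the resulting spectral sequence, $E_1^{p,q}$ is the horizontal cohomology in degree $q$ with coefficients in $\Lambda^p\cC$. Let $\cD$ be the ring of scalar operators. By Corollary \ref{cor:Ops}(1), the adjoint of Corollary \ref{cor:Ops}(2), and the surjectivity of $\beta$, we have a free resolution
\[
0\to\cD\otimes\cG^*\xrightarrow{\ \circ R^*\ }\cD\otimes\cF^*\xrightarrow{\ \circ L\ }\cD\otimes\cF^*\to\cC\to0 .
\]
Let $p\geq1$ and $B=\Lambda^{p-1}\cC$. Integration by parts identifies the horizontal cohomology of $\cD\otimes_\cA B$ with $B$, placed in degree $n$ \cite{Ve}. So the horizontal cohomology of $\cC\otimes_\cA B$ is the cohomology of
\[
\cG\otimes B\xrightarrow{\ R\ }\cF\otimes B\xrightarrow{\ L\ }\cF\otimes B,
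\]
placed in degrees $n-2,n-1,n$. For $p=1$ this gives $E_1^{1,n-1}=\Sym$, and up to sign $\ed_1$ sends a conservation law to its generating function.

Since $\Lambda^p\cC$ is a direct summand of $\cC\otimes B$, we also get $E_1^{p,q}=0$ for $p\geq1$ and $q<n-2$. Corollary \ref{cor:Ops}(3) gives $E_1^{2,n-2}=0$. Hence the kernel of $\ed_1$ on $\bar H^{n-1}=E_1^{0,n-1}$ is $E_\infty^{0,n-1}$, which vanishes by the Poincar\'e lemma.
\end{proof}

\section{Classical symmetries and conservation laws}\label{sec:Classical}
Consider triples $(c,m,v)$, where $c\in\R$, $m$ is a derivation of $\fg$ and $v$ is a vector field on $\Sigma$, that satisfy
\begin{equation}\label{eq:Cond}
\begin{gathered}
\Lie_vG=0,\qquad v(V)=-2cV,\qquad [t_\epsilon,v]=t_{m\epsilon}\quad(\epsilon\in\fg),\\
v(\kappa)+\kappa(m\,\cdot,\cdot)+\kappa(\cdot,m\,\cdot)=2c\kappa .
\end{gathered}
\end{equation}
Put $Q_{c,m,v}=(2cg,\,mA,\,v(\phi))$.

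\begin{defn}
Let $\fs$ be the space of triples satisfying \eqref{eq:Cond} for which
\[
\Theta=\delta_{Q_{c,m,v}}\Ltop-(n-2)c\,\Ltop
\]
is exact. Let $\fs_0\subset\fs$ be the subspace $c=0$ of {\bf internal symmetries}. Let $\fii\subset\fs_0$ consist of the triples $(0,-{\rm ad}_\epsilon,-t_\epsilon)$ with $\epsilon\in\fg$.
\end{defn}
These spaces are finite--dimensional, since $v$ is a Killing field.

\begin{lem}\label{lem:IsSym}
If \eqref{eq:Cond} holds, then $Q_{c,m,v}$ is a generalized symmetry if and only if $(c,m,v)\in\fs$.
\end{lem}
\begin{proof}
By \eqref{eq:Cond} the variation of $\cL$ is $(n-2)c\cL+\Theta$. Taking Euler--Lagrange expressions, we see that on $\M{\infty}$ the function $LQ_{c,m,v}$ is the Euler--Lagrange expression of $\Theta$. This has order at most one. By Proposition \ref{prop:Prolong} it vanishes on $\M{\infty}$ exactly when it vanishes identically, that is, when $\Theta$ is exact.
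\end{proof}

Differentiating the formula for $R$ gives
\begin{equation}\label{eq:dR}
\dv\big(R(X,\epsilon)\big)=R(\dv X,\dv\epsilon)+S_{X,\epsilon}\theta .
\end{equation}
Here $S_{X,\epsilon}$ is an operator of order at most one, whose first order symbol is
\begin{equation}\label{eq:SX}
u=(h,a,f)\longmapsto\xi(X)u-\rho(\xi)\big(0,a(X)\big).
\end{equation}
In particular $S_{0,\epsilon}$ has order zero.

\begin{lem}\label{lem:Trivial}
For $(c,m,v)\in\fs$, the symmetry $Q_{c,m,v}$ is a gauge symmetry if and only if $(c,m,v)\in\fii$.
\end{lem}
\begin{proof}
Suppose that $Q_{c,m,v}=R(X,\epsilon)$. Then the left side of \eqref{eq:dR} has order zero. By Corollary \ref{cor:Ops}(3), $(\dv X,\dv\epsilon)$ has order at most zero. The first order symbol of \eqref{eq:dR} now gives $\xi(X)N_\xi\subset\im\rho(\xi)$ for $\xi\in C$. Since $H_\xi\neq0$, we get $X=0$ and hence $c=0$. A second use of Corollary \ref{cor:Ops}(3) gives $\dv\epsilon=0$. The equation $mA=\ed\epsilon+[A,\epsilon]$ shows that $\epsilon$ is constant and $m=-{\rm ad}_\epsilon$, and the last component gives $v=-t_\epsilon$. The converse is clear.
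\end{proof}

\begin{lem}\label{lem:Variational}
For $(c,m,v)\in\fs$, the class of $Q_{c,m,v}$ in $\Sym$ comes from a conservation law if and only if $c=0$.
\end{lem}
\begin{proof}
On jet space $\langle Q_{c,m,v},E\rangle\vol$ equals $(n-2)c\cL$ modulo exact forms. For $c=0$ this produces the Noether current.

Conversely, suppose that $\langle Q,E\rangle\vol$ is exact, where $Q=Q_{c,m,v}+R(X,\epsilon)+TE$ for an operator $T$ on jet space. Since $R^*E=0$, the form $(n-2)c\cL+\langle TE,E\rangle\vol$ is exact. Its second variation along solutions is therefore zero:
\[
(n-2)cL+L(T+T^*)L=0 .
\]
If $c\neq0$, Corollary \ref{cor:Ops}(2) gives $1+T'L=R\Lambda$ for some operators $T'$ and $\Lambda$. Applying this to $\theta$ yields $\theta=R(\Lambda\theta)$, which contradicts Corollary \ref{cor:Ops}(3).
\end{proof}

\section{A first approximation to a generating function}\label{sec:First}
Let $Q$ be a generalized symmetry, and let $h=\delta_Qg$ be its first component. Applying $\dv$ to $LQ=0$ and using the symmetry of second derivatives, we find
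\begin{equation}\label{eq:Lin}
L\,\dv Q+L'\theta=0,
\end{equation}
where $L'$ is obtained by applying $\delta_Q$ to the coefficients of $L$.

\begin{defn}
An operator $S$ {\bf represents} $Q$ if $\dv Q=S\theta+R\chi$ for some $\chi\in\cG\otimes\cC$.
\end{defn}
Such operators exist, and if $S$ is one then so is $S-R\Lambda-TL$ for any operators $\Lambda,T$. Let $S$ represent $Q$ and have order at most $k$, where $k\geq1$. Let $s$ be its symbol of order $k$. By \eqref{eq:Lin}, the identity $LR=0$ and Corollary \ref{cor:Ops}(1),
\begin{equation}\label{eq:Inter}
LS+L'=\Delta L
\end{equation}
with $\Delta$ of order at most $k$. Taking symbols of order $k+2$ shows that $s(\xi)$ preserves $N_\xi$ and that $\ell s\rho=0$. By Lemma \ref{lem:Algebra}(1), $s(\xi)$ also preserves $\im\rho(\xi)$.

\begin{defn}
The {\bf leading term} of $S$ in order $k$ is the endomorphism $K(\xi)$ of $H_\xi$ induced by $s(\xi)$, for $\xi\in C$.
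\end{defn}

\begin{lem}\label{lem:Reduce}
If $K=0$, then $Q$ is represented by an operator of order at most $k-1$.
\end{lem}
\begin{proof}
Lemma \ref{lem:Algebra}(3) gives $s=\rho\lambda+\mu\ell$. Subtract $R\Lambda+TL$ from $S$, where $\Lambda$ and $T$ have symbols $\lambda$ and $\mu$.
\end{proof}

The description of $E$ in Section \ref{sec:Eq} shows that
\begin{equation}\label{eq:L}
L=\nabla^a\nabla_a-\rho(\nabla)\beta(\nabla)+P^a\nabla_a+P^0,
\end{equation}
where $P^0$ is an operator of order zero and the matrices $P^a$ depend only on $g,A,F,\phi,\ed\phi$. Indeed, the linearized Ricci tensor has no first order term when written with $\nabla$, and the variation of $\nabla$ is linear in the covariant derivative of $\delta g$. Put $P(\xi)=P^a\xi_a$.

In our orthonormal frame, $C$ is a fixed cone and $H$ is an ${\rm SO}(n,\C)$--equivariant bundle over it. We regard $K$ as a function on $\M{\infty}$ with values in a finite--dimensional space of sections of $\End H$, homogeneous of degree $k$. Write $Z\cdot K$ for the action of $Z\in\mathfrak{so}(n,\C)$ on such sections. Let $\gamma(\xi)\in\mathfrak{so}(n,\C)$ be the Levi-Civita connection form of the frame, evaluated on the vector $\xi^a$.

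\begin{prop}\label{prop:Transport}
For $\xi\in C$ the matrix $P(\xi)$ acts on $H_\xi$, and at $\xi$ we have
\begin{equation}\label{eq:Transport}
2\xi^aD_aK+2\gamma(\xi)\cdot K+[P(\xi),K]=
\begin{cases}0&{\rm if}\ k\geq2,\\ h_{ab}\xi^a\xi^b\,{\rm Id}&{\rm if}\ k=1.\end{cases}
\end{equation}
\end{prop}
This is the analogue for gauge systems of the fact that the symbol of a symmetry of the Laplacian is a conformal Killing tensor \cite{Ea}. The proof uses the transport law of geometrical optics (see \cite{Is,De}).

\begin{proof}
A point of $\M{\infty}$ is a formal power series solution, and we calculate with formal series along it. Choose a complex formal solution $\psi$ of $(\ed\psi)^2=0$ whose differential at the base point is the given element of $C$. Write $\xi=\ed\psi$, so that $\nabla_\xi\xi=0$. Conjugation by $e^{\tau\psi}$ turns $L$, $R$ and $R^*$ into
\[
\tau^2\ell+\tau L_1+L,\qquad \tau\rho+R,\qquad -\tau\beta+R^* .
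\]
The $\tau^2$--coefficients of $LR=0$ and $R^*L=0$ are $L_1\rho=-\ell R$ and $\beta L_1=R^*\ell$. Thus $L_1$ preserves the sections of $\im\rho$ and those of $N$, and it induces an operator $\cT$ on sections of $H$. For a section $u$ of $N$, Equation \eqref{eq:L} gives
\[
L_1u=\big(2\nabla_\xi+\nabla^a\xi_a+P(\xi)\big)u-\rho(\xi)\beta(\nabla)u .
\]
Since $\nabla_\xi$ preserves $N$ and $\im\rho$, so does $P(\xi)$, and $\cT=2\nabla_\xi+\nabla^a\xi_a+P(\xi)$.

Choose a section $u$ of $N$ with $\cT[u]=0$. Its class at the base point can be prescribed. As $L_1u$ lies in $\im\rho=\im\ell$, there is a $u_1$ such that $U=e^{\tau\psi}(u+\tau^{-1}u_1)$ satisfies $LU=e^{\tau\psi}O(1)$. Write
\[
SU=\tau^ke^{\tau\psi}\big(su+\tau^{-1}u_2+\dots\big)
\]
and apply \eqref{eq:Inter} to $U$. The right side is $e^{\tau\psi}O(\tau^k)$. The coefficient of $\tau^{k+1}$ shows that $L_1(su)+\ell u_2$ equals $0$ if $k\geq2$, and equals $-(\delta_Q\ell)u$ if $k=1$. Here $\delta_Q\ell$ is computed with the coordinate components $\xi_a$ held fixed. From \eqref{eq:Symbols} and $\beta u=0$ we get
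\[
-(\delta_Q\ell)u\equiv h_{ab}\xi^a\xi^b\,u\mod\im\rho .
\]
On the other hand $\cT(K[u])=\big(2\nabla_\xi K+[P(\xi),K]\big)[u]$. Finally, because $\nabla_\xi\xi=0$, the chain rule gives $\nabla_\xi K=\xi^aD_aK+\gamma(\xi)\cdot K$.
\end{proof}

\section{Homogeneity and a normal form for generating functions}\label{sec:Hom}
The aim of this section is the following normal form.

\begin{prop}\label{prop:Normal}
Modulo gauge symmetries, every generalized symmetry is of the form
\begin{equation}\label{eq:Normal}
Q=\big(2\omega g,\ w_i\,\partial_a\Phi^i+q_a,\ v\big),
\end{equation}
where $\omega,w_i,q_a,v$ are functions of $x$ and $\Phi$ only.
\end{prop}
Here $\Phi^i$ runs over the components of $\Phi$. Three lemmas prepare the proof.

\begin{lem}\label{lem:Weight}
Let $K$ be a function on $\M{\infty}$ whose values are algebraic sections of $\End H$, homogeneous of degree $k\geq1$. If the left side of \eqref{eq:Transport} vanishes for all $\xi\in C$, then $K=0$.
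\end{lem}
\begin{proof}
Suppose that $K$ is defined on $\M{r}$ with $r\geq1$. Since $\gamma$ and $P$ are defined on $\M{1}$, the function $\xi^aD_aK(\xi)$ is defined on $\M{r}$ as well. Let $\sigma$ be the symbol of order $r$ of $\dv K(\xi)$. For every plane wave $(\eta,u)$ we obtain $(\xi^a\eta_a)\,\sigma(\eta)u=0$. Lemma \ref{lem:Algebra}(2) gives $\sigma=0$. By induction, $K$ depends only on $x$ and $\Phi$.

Our equation is now an identity on the space of all $1$--jets. Fix $x,\Phi,\partial A,\partial\phi$ and $\xi$, and use the Christoffel symbols $\Gamma^c_{ab}$ as coordinates in place of $\partial g$. The identity is affine in $\Gamma$, and $P(\xi)$ does not involve $\Gamma$. Its linear part therefore vanishes for all complex $\Gamma$ that are symmetric in the lower indices:
\begin{equation}\label{eq:Gamma}
\frac{\partial K}{\partial g_{bc}}\,\xi^a\partial_ag_{bc}+\gamma(\xi)\cdot K=0\quad{\rm at}\ \xi .
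\end{equation}
Let $Z\in\mathfrak{so}(n,\C)$ be a boost with $Z\xi=\xi$ that acts as zero on $\xi^\perp/\xi$. Choose a covector $\alpha$ with $\alpha_a\xi^a=1$, and put
\[
\Gamma^c_{ab}=\alpha_aZ^c_b+\alpha_bZ^c_a-\alpha_a\alpha_b\,\xi^c .
\]
Then $\xi^a\Gamma^c_{ab}=Z^c_b$. As $Z$ is skew, $\xi^a\partial_ag=0$. The frame thus has zero derivative along $\xi$, and $\gamma(\xi)=Z$. So \eqref{eq:Gamma} says that $(Z\cdot K)(\xi)=0$.

The element $\exp(tZ)$ sends $\xi$ to $e^t\xi$, and by \eqref{eq:H} it acts as the identity on $H_\xi=H_{e^t\xi}$. Homogeneity gives $(Z\cdot K)(\xi)=-kK(\xi)$. Hence $K(\xi)=0$.
\end{proof}

\begin{lem}\label{lem:Conformal}
After subtracting a gauge symmetry from $Q$, we have $h=2\omega g$ with $\omega=\omega(x,\Phi)$, and
\begin{equation}\label{eq:Zero}
\dv Q\equiv R(0,\chi)\mod\cF\otimes\cC_0
\end{equation}
for some $\chi\in\fg\otimes\cC$.
\end{lem}
\begin{proof}
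By Proposition \ref{prop:Transport} and Lemmas \ref{lem:Weight} and \ref{lem:Reduce}, $Q$ is represented by an operator $S$ of order at most one. The trace--free part of its leading term $K$ solves the homogeneous transport equation, so it vanishes. Thus $K$ is a scalar regular function of degree one on $C$. It follows that $K(\xi)=\xi(X)\,{\rm Id}$ for a unique vector $X$. This vector is real because $s$ is real, and its components lie in $\cA$.

Replace $Q$ by $Q-R(X,0)$. By \eqref{eq:dR} and \eqref{eq:SX}, the new symmetry is represented by $S-S_{X,0}$, whose leading term in order one is zero. Equation \eqref{eq:Transport} shows that the new $h$ vanishes on null vectors, so $h=2\omega g$ with $\omega\in\cA$. By Lemma \ref{lem:Reduce},
\[
\dv Q\equiv R(\chi',\chi)\mod\cF\otimes\cC_0
\]
for some $(\chi',\chi)\in\cG\otimes\cC$. The first component of this congruence is
\[
2g_{ab}\,\dv\omega\equiv\nabla_a\chi'_b+\nabla_b\chi'_a\mod\cC_0 .
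\]
Suppose that $\chi'\neq0$, and let $Y$ be the value of its top symbol on a plane wave $(\xi,u)$. Taking trace--free parts shows that $\xi_aY_b+Y_a\xi_b$ is a multiple of $g$. Its rank is at most two, so $Y=0$. This contradicts Lemma \ref{lem:Algebra}(2). Hence $\chi'=0$ and $\dv\omega\in\cC_0$.
\end{proof}

\begin{lem}\label{lem:TwoForm}
The form $\Omega=\dv\chi$ equals $\Omega_{ij}\theta^i\wedge\theta^j$, with coefficients depending only on $x$ and $\Phi$.
\end{lem}
\begin{proof}
Apply $\dv$ to the second component of \eqref{eq:Zero}. We find that $D_a\Omega+[A_a,\Omega]$ lies in $\fg\otimes(\cC_0\wedge\cC)$.

Filter $\Lambda^2\cC\subset\cC\otimes\cC$ by the sum of the orders of the two factors. Suppose that $\Omega$ has order $j\geq1$, and let $\Omega_{p,q}$, with $p+q=j$, be the components of its symbol in $\cS_p\otimes\cS_q$. The symbol of order $j+1$ of $D_a\Omega$ has no component with both degrees positive. Evaluating on plane waves $(\xi,u)$ and $(\eta,u')$, we get
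\[
\xi_a\,\Omega_{p-1,q}+\eta_a\,\Omega_{p,q-1}=0\qquad(p,q\geq1,\ p+q=j+1).
\]
If $\xi$ and $\eta$ are independent, both terms vanish. Every component of the symbol occurs in one of these equations. So the symbol is zero, by Lemma \ref{lem:Algebra}(2) applied to each factor, which is a contradiction.

Thus $\Omega\in\fg\otimes\Lambda^2\cC_0$. The equation $\dv\Omega=0$ then forces $\dv\Omega_{ij}\in\fg\otimes\cC_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Normal}]
Use the Poincar\'e lemma with $x$ as a parameter. It gives $\Omega=\dv(w_i\theta^i)$ with $w_i=w_i(x,\Phi)$, and then $\chi=w_i\theta^i+\dv\epsilon$ with $\epsilon\in\fg\otimes\cA$. Subtract $R(0,\epsilon)$ from $Q$. This leaves $h$ unchanged, and by \eqref{eq:dR} we now have
\[
\dv Q\equiv(0,\,w_iD_a\theta^i,\,0)\equiv\dv(0,\,w_i\partial_a\Phi^i,\,0)\mod\cF\otimes\cC_0 .
\]
This is \eqref{eq:Normal}.
\end{proof}

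\section{The spaces of symmetries and conservation laws}\label{sec:Space}
We can now state the classification.

\begin{thm}\label{thm:Main}
Let $n\geq4$. At every point of the infinite prolongation of the field equations of \eqref{eq:Lag} the following hold.
\begin{enumerate}
\item Every generalized symmetry equals $Q_{c,m,v}+R(X,\epsilon)$ for some $(c,m,v)\in\fs$ and $(X,\epsilon)\in\cG\otimes\cA$. This gives an isomorphism $\Sym\cong\fs/\fii$.
\item Every conservation law is the class of the Noether current of an internal symmetry. This gives an isomorphism $\bar H^{n-1}\cong\fs_0/\fii$.
\end{enumerate}
\end{thm}

Lemmas \ref{lem:Pairing}--\ref{lem:Last} supply the remaining steps. Let $Q$ have the form \eqref{eq:Normal}, and write $\delta=\delta_Q$. Under $\delta g=2\omega g$ we have
\[
\delta\Ric_{ab}=-(n-2)\nabla_a\nabla_b\omega-(\nabla^c\nabla_c\omega)g_{ab}.
\]
Let $\equiv$ now denote equality modulo multiples of $g_{ab}$. Varying \eqref{eq:Einstein} gives
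\begin{equation}\label{eq:Det}
-2(n-2)\nabla_a\nabla_b\omega\equiv\delta\big(G(\Psi_a,\Psi_b)+\kappa(F_{ac},F_b{}^c)\big).
\end{equation}

\begin{lem}\label{lem:Pairing}
If a $W$--valued $1$--form $Y$ satisfies $G(\Psi_{(a},Y_{b)})\equiv0$ for all $\Psi$, then $Y=0$. If a $\fg$--valued $2$--form $Z$ satisfies $\kappa(F_{(a}{}^c,Z_{b)c})\equiv0$ for all $F$, then $Z=0$.
\end{lem}
\begin{proof}
Complexify and contract twice with a null vector $\zeta$. In the first case $Y(\zeta)=0$, and null vectors span. In the second case $\iota_\zeta F$ ranges over $\zeta^\perp\otimes\fg$, so $\iota_\zeta Z\in\zeta\otimes\fg$. Each component of $Z$ is thus a skew endomorphism that has all null vectors as eigenvectors. The irreducible cone $C$ lies in a single eigenspace, so this endomorphism is scalar, and hence zero.
\end{proof}

\begin{lem}\label{lem:Point}
The function $\omega$ is a constant $c$. Modulo a gauge symmetry we may take $w=0$.
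\end{lem}
\begin{proof}
Put $\Omega=\dv(w_i\theta^i)$. The second derivatives of $\Phi$ cancel in $\delta F=\ed\,\delta A+[A\wedge\delta A]$. In fact $\delta F_{ab}$ is $\Omega(\partial_a\Phi,\partial_b\Phi)$ plus terms that are affine in $\partial\Phi$, and $\delta\Psi$ is affine in $\partial\Phi$. So the right side of \eqref{eq:Det} is defined on $\M{1}$.

The second order symbol of \eqref{eq:Det} gives $\xi_a\xi_b\,\omega_\Phi(u)\equiv0$ on all plane waves. Hence $\omega=\omega(x)$ by Lemma \ref{lem:Algebra}(2). Now \eqref{eq:Det} is a polynomial identity in the unconstrained variables $\partial\Phi$. Its right side vanishes when $F=\Psi=0$, while the Christoffel symbols on its left side remain arbitrary. Thus $\ed\omega=0$.

The cubic terms of \eqref{eq:Det} come only from pairing the skew part of $\partial A$ with $\Omega(\partial\Phi,\partial\Phi)$. Take those that are linear in the skew part. Lemma \ref{lem:Pairing} shows that $\Omega(\partial_a\Phi,\partial_b\Phi)=0$ whenever $\partial A$ is symmetric. Apply this to
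\[
\partial\Phi=\xi\otimes u+\eta\otimes u',\qquad u=(h,\xi\otimes\epsilon,f),\quad u'=(h',\eta\otimes\epsilon',f'),
\]
with arbitrary $h,h',\epsilon,\epsilon',f,f'$. We get $\Omega(u,u')=0$ for independent $\xi,\eta$, and by continuity for all $\xi,\eta$. Such vectors span $\cF$, so $\Omega=0$. Therefore $w_i\theta^i=\dv\epsilon$ for a function $\epsilon(x,\Phi)$, and subtracting $R(0,\epsilon)$ removes $w$.
\end{proof}

\begin{lem}\label{lem:Last}
Modulo a gauge symmetry, $Q=Q_{c,m,v}$ for a triple that satisfies \eqref{eq:Cond}.
\end{lem}
\begin{proof}
We have $Q=(2cg,q,v)$, and the left side of \eqref{eq:Det} is zero. As coordinates for the first derivatives use $F$, $\Psi$, $\partial g$ and $y_{ab}=\partial_{(a}A_{b)}$. Both $\delta F$ and $\delta\Psi$ are affine in these variables.

Consider the terms of \eqref{eq:Det} that are bilinear in $(F,\Psi)$ and $(\partial g,y)$. By Lemma \ref{lem:Pairing}, neither $\delta F$ nor $\delta\Psi$ involves $\partial g$ or $y$. This means that
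\[
\xi\wedge q_\Phi(h,\xi\otimes\epsilon,0)=0,\qquad \xi\otimes v_\Phi(h,\xi\otimes\epsilon,0)=0
\]
for all $\xi,h,\epsilon$. Thus $v=v(x,\phi)$, the function $q$ is independent of $g$, and $\partial q_a/\partial A_b=\delta^b_a\,m$ for an $\End\fg$--valued function $m$. Equality of mixed partial derivatives shows that $m$ is independent of $A$. Hence $q=m(x,\phi)A+q^0(x,\phi)$, and $\delta F=mF+Z$ with
\[
Z=\ed m\wedge A+\ed q^0+[A\wedge q^0]+[A\wedge mA]-\tfrac12m[A\wedge A],
\]
where $\ed$ denotes the total differential.

Neither $Z$ nor $\delta\Psi$ involves $F$. So the terms of \eqref{eq:Det} that are linear in $F$ give $Z=0$. The coefficient of $\ed\phi$ in $Z$ shows that $m$ and $q^0$ are independent of $\phi$. The part of $Z$ without $A$ shows that $q^0=\ed\epsilon$ for a function $\epsilon(x)$. Subtract $R(0,\epsilon)$. This preserves the form of $Q$ and makes $q^0=0$. The parts of $Z$ that are linear and quadratic in $A$ now say that $m$ is a constant derivation.

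Next we calculate
\[
\delta\Psi_a=v_\phi(\Psi_a)+Y_a,\qquad Y_a=\frac{\partial v}{\partial x^a}+t_{mA_a}-[t_{A_a},v].
\]
The terms of \eqref{eq:Det} that are linear in $\Psi$ give $Y=0$. Thus $v$ is independent of $x$, and $[t_\epsilon,v]=t_{m\epsilon}$. What is left of \eqref{eq:Det} is
\[
(\Lie_vG)(\Psi_a,\Psi_b)+\kappa'(F_{ac},F_b{}^c)\equiv0,
\]
where $\kappa'=v(\kappa)+\kappa(m\,\cdot,\cdot)+\kappa(\cdot,m\,\cdot)-2c\kappa$. Polarizing and using Lemma \ref{lem:Pairing} gives $\Lie_vG=0$ and $\kappa'=0$.

Every term of \eqref{eq:Einstein} other than the one containing $V$ is now annihilated by $\delta$. So $\delta(Vg)=0$, which is $v(V)=-2cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Proposition \ref{prop:Normal} and Lemmas \ref{lem:Point}, \ref{lem:Last} and \ref{lem:IsSym}, the map $\fs\to\Sym$ is well defined and surjective. Its kernel is $\fii$ by Lemma \ref{lem:Trivial}. The second statement follows from the first, together with Proposition \ref{prop:Noether} and Lemma \ref{lem:Variational}.
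\end{proof}

\section{Einstein metrics and some coupled systems}\label{sec:Ex}
Taking $\fg=0$ and $\Sigma$ a point gives the following. The case $n=4$, $\lambda=0$ is due to Anderson and Torre \cite{AT}.

\begin{cor}
Let $n\geq4$. Every generalized symmetry of $\Ric=\lambda g$ is locally of the form $2cg+\Lie_Xg$, where $X$ depends on finitely many derivatives of $g$ and $c$ is a constant with $c\lambda=0$. Every conservation law is locally trivial.
\end{cor}

\begin{exam}
For the Einstein--Maxwell equations with $r$ Maxwell fields, $\fg=\R^r$, $\kappa$ is Euclidean and $V$ is constant. The conditions \eqref{eq:Cond} say that $m-c$ is skew and $cV=0$. The conservation laws have as a basis the currents
\[
A^i\wedge *F^j-A^j\wedge *F^i,\qquad i<j .
\]
For $r=1$ there are none. In particular, none of the higher conservation laws of Maxwell's equations on Minkowski space survives the coupling to gravity.
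\end{exam}

\begin{exam}
For the Einstein--Yang--Mills equations with $\fg\neq0$ semisimple, every derivation is inner, and hence skew for $\kappa$. This forces $c=0$, so $\Sym=0$ and $\bar H^{n-1}=0$.
\end{exam}

\begin{exam}
For a single real scalar field, $v=b\,\partial_\phi$ with $b$ constant, and the only condition is $bV'=-2cV$. A nontrivial symmetry exists exactly when $V$ is constant or exponential. A nontrivial conservation law exists exactly when $V$ is constant, and it is then a multiple of $*\ed\phi$.
\end{exam}

\begin{exam}
The bosonic sector of minimal supergravity in five dimensions is the Einstein--Maxwell system with $V=0$ and $\Ltop$ a multiple of $A\wedge F\wedge F$. Here $m=c$ and $\Theta=0$. So $\Sym$ is spanned by the scaling, and $\bar H^4=0$.
\end{exam}

\section{Concluding remarks}\label{sec:End}
Theorem \ref{thm:Main} concerns expressions that are local in $g$, $A$ and $\phi$. It does not cover electromagnetic duality, which acts nonlocally on $A$. Nor does it cover the hidden symmetries of reductions by Killing fields or of the self--dual equations, which are different systems. Since we work with germs, we also leave aside classes that come from the topology of the space of field values.

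Sections \ref{sec:First} and \ref{sec:Hom} use little beyond gauge invariance and the form \eqref{eq:L} of the linearized equation. It seems likely that they extend to spinor fields and to gauge potentials of higher degree, and so to supergravity in ten and eleven dimensions. We have not proved this. For higher potentials $\rho(\xi)$ is no longer injective, and Lemma \ref{lem:Algebra} would need a replacement.

The dynamical metric is essential in Lemma \ref{lem:Weight}. On a fixed flat background the transport equation has solutions of arbitrarily high weight, and lower order terms decide whether they come from symmetries, as they do in \cite{FG}. Once gravity is present, the question is settled by the leading term, whatever the gauge algebra, target and potential may be.

\end{document}
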